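\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={15cm,24cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tw}{\widetilde{\mathsf{w}}_I}
\newcommand{\oT}{\overline{T}}
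\newcommand{\LP}[1]{\ensuremath{\mathsf{P#1}}}

\title{Cacti, lattices, and the asymptotic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dos Santos and Parkinson, conjectured by Rouquier and White, that the Losev--Bonnaf\'e action of the cactus group is given by multiplication in Lusztig's asymptotic algebra. The hypotheses and conclusions are unchanged, including unequal parameters and the control of denominators. Induction of cells and the computation with Lusztig's property \LP{15} are replaced by two elementary observations, one about the standard basis and one about associativity.
\end{abstract}

\section{Introduction}

The cactus group of a Coxeter system $(W,S)$ has a generator $\gamma_I$ for each connected subset $I\subseteq S$ such that $W_I=\langle I\rangle$ is finite. It acts on the set $W$ in two commuting ways, both compatible with Kazhdan--Lusztig cells. These actions were found by Losev~\cite{Los} for Weyl groups, and constructed by Bonnaf\'e~\cite{Bon} for weighted Coxeter groups. In Bonnaf\'e's description $\gamma_I$ acts by involutions $\rho_I^R$ and $\lambda_I^L$ of $W$, which come with sign functions $\eta_{I,R}$ and $\eta_{I,L}$.

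Rouquier and White~\cite{RW} represented $\gamma_I$ by an element $\tw$ of the Hecke algebra with extended scalars. They conjectured that its image under Lusztig's homomorphism $\psi$ recovers the two actions at $\sq=0$, and they verified this for $I=S$ and for $|I|=1$. The conjecture was proved, and extended to unequal parameters, by Dos Santos and Parkinson~\cite[Theorem~3.13]{DP}. Writing $\cJ$ for the asymptotic algebra and $(\st_w)$ for its basis, their theorem says the following (the full statement is Theorem~\ref{thm:main}).
\begin{enumerate}
\item The coefficients of $\psi(\tw)$ lie in an explicit ring $\sR_I$ of rational functions without real poles, and they take integer values at $\sq=0$ and $\sq=1$.
\item The value $\psi_0(\tw)\in\cJ$ at $\sq=0$ is self-adjoint, is given by an explicit sum over the distinguished involutions, and satisfies
$$
\psi_0(\tw)\st_w=\eta_{I,R}(w)\st_{\rho_I^R(w)}\quad\text{and}\quad
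\st_w\psi_0(\tw)=\eta_{I,L}(w)\st_{\lambda_I^L(w)}.
$$
\end{enumerate}

The proof in~\cite{DP} is the only one that we know of. It finds one coefficient of $\tw C_w$ in the Kazhdan--Lusztig basis using Bonnaf\'e's induced action \cite[Corollaries~4.7 and~4.10]{Bon} and Geck's Induction Theorem~\cite{Geck}. A norm estimate at $\sq=\infty$ and the bar-invariance of $\tw$ then show that the other coefficients vanish at $\sq=0$. The result is carried over to $\cJ$ by a computation with \LP{15} \cite[Lemma~2.5]{DP}, and the trace form of $\cJ$ is used to exchange left and right.

In this paper we prove the same theorem without Bonnaf\'e's or Geck's results, the computation with \LP{15}, the trace form of $\cJ$, or the bar-invariance of $\tw$. We also have no need of the Tits Deformation Theorem, which \cite{DP} uses to construct $\tw$. Let $\Lambda$ be the $\sR_I$-span of the Kazhdan--Lusztig basis, and let $\pi:\Lambda\to\cJ$ be reduction modulo $\sq$, with $C_w\mapsto\st_w$. The lattice $\Lambda$ is stable under multiplication by $\tw$, and we make two observations.

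The first is that modulo $\sq$ we may replace $C_w$ by the bar-conjugate $\oT_w$ of the standard basis element. If $x\in W_I$ and $y$ is minimal in $W_Iy$ then $\oT_{xy}=\oT_x\oT_y$, so $\tw$ has the same matrix on every coset $W_Iy$. Thus there is nothing to do in passing from $W_I$ to $W$ (Section~\ref{sec:KLaction}).

The second is that, for $g,h\in\Lambda$, the product $\pi(g)\pi(h)$ in $\cJ$ depends only on the product $gh$ in the Hecke algebra. Hence the identity $(g\tw)h=g(\tw h)$ descends to $\cJ$. Taking $g$ or $h$ to be a lift of $1_{\cJ}$ gives the left and right multiplication formulae, and self-adjointness, at once (Section~\ref{sec:main}).

Several ingredients are taken from earlier work. The interpolation formula for $\tw$, which implements Drinfeld's unitarisation~\cite{Dr}, is that of \cite[Definition~3.3]{DP}. The use of a sum of squares to exclude poles and to force coefficients to vanish is also from \cite[Corollary~3.9 and Theorem~3.12]{DP}, and a similar argument appears in \cite[Theorem~2.3]{Lus15}. Our use of a lattice is analogous to the treatment of the unitarised $R$-matrix by Kamnitzer and Tingley~\cite{KT}. Extracting extreme coefficients from an associativity identity is how Lusztig shows that $\cJ$ is associative \cite[\S18.3]{Lus03}, and our last step is the familiar argument that a double centraliser~\cite{Jo} of a unital ring is given by an element of the ring.

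\begin{assumptions}\label{ass}
Our hypotheses are those of~\cite{DP}: the set $S$ is finite, the weight function is positive, Lusztig's properties \LP{1}--\LP{15} \cite[\S14.2]{Lus03} hold, and the set $\cD$ of distinguished involutions is finite. They serve mainly to define the objects in the theorem. The proof uses the Mathas--Lusztig Theorem for the finite group $W_I$ (which is the definition of the involutions and signs), the formula for $1_{\cJ}$, and properties \LP{4} and \LP{6}.
\end{assumptions}

\section{Background and preliminaries}

This section fixes notation, following~\cite{DP}, and states the results that we quote. The general reference is~\cite{Lus03}.

\subsection{The Hecke algebra}

Let $\varphi$ be a positive weight function on $(W,S)$, and put $\sR=\ZZ[\sq,\sq^{-1}]$. The Hecke algebra $H$ has $\sR$-basis $(T_w\mid w\in W)$, with $T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $T_s^2=1+(\sq^{\varphi(s)}-\sq^{-\varphi(s)})T_s$ for $s\in S$. Put $\tilde H=\QQ(\sq)\otimes_{\sR}H$. The bar involution is the ring automorphism with $\sq\mapsto\sq^{-1}$ and $T_w\mapsto\oT_w=T_{w^{-1}}^{-1}$. It commutes with the linear anti-automorphism $*$ given by $T_w^*=T_{w^{-1}}$.

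For $I\subseteq S$, the elements $T_x$ with $x\in W_I$ span subalgebras $H_I$ and $\tilde H_I$. We call $I$ \emph{spherical} if $W_I$ is finite, and then $\sw_I$ is its longest element. The map $T_x\mapsto T_{\sw_Ix\sw_I}$ is an involutive automorphism $\omega_I$ of $\tilde H_I$, and \cite[\S1.1]{Lus15}
\begin{equation}\label{eq:omega}
T_{\sw_I}h=\omega_I(h)T_{\sw_I}\quad\text{for $h\in\tilde H_I$.}
\end{equation}

Let $\langle\cdot,\cdot\rangle$ be the $\QQ(\sq)$-bilinear form on $\tilde H$ for which the basis $(\oT_w\mid w\in W)$ is orthonormal.

\begin{lemma}\label{lem:form}
We have $\langle hg,g'\rangle=\langle g,h^*g'\rangle$ for all $h,g,g'\in\tilde H$. If $h=h^*$ is nilpotent then $h=0$, and the same is true in the group algebra $\QQ[W]$.
\end{lemma}

\begin{proof}
It suffices to check the identity for the generators $h=\oT_s$. If $\ell(sw)>\ell(w)$ then $\oT_s$ acts on the span of $\oT_w$ and $\oT_{sw}$ by the symmetric matrix $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$, where $c=\sq^{-\varphi(s)}-\sq^{\varphi(s)}$, and $\tilde H$ is the orthogonal sum of these planes.

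If $h=h^*$ and $h^2=0$ then $\langle h,h\rangle=\langle1,h^2\rangle=0$. This is a sum of squares in $\QQ(\sq)$, so $h=0$. Applying this to the powers $h^{2^j}$ deals with any nilpotent $h=h^*$. The same argument works at $\sq=1$.
\end{proof}

\subsection{Kazhdan--Lusztig theory and Lusztig's homomorphism}

The Kazhdan--Lusztig basis element $C_w$ is the bar-invariant element of $T_w+\sum_{v<w}\sq^{-1}\ZZ[\sq^{-1}]T_v$. Thus $C_w^*=C_{w^{-1}}$, and applying the bar involution gives
\begin{equation}\label{eq:triangular}
C_w\in\oT_w+\sum_{v<w}\sq\ZZ[\sq]\,\oT_v.
\end{equation}
Write $C_xC_y=\sum_zh_{x,y,z}C_z$. The left preorder $\leq_L$ is generated by the relations $z\leq_Ly$ for $h_{x,y,z}\neq0$, and its equivalence classes are the left cells. The two-sided preorder and two-sided cells are defined using multiplication on both sides.

Let $\ba(z)$ be the largest degree of any $h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $\sq^{\ba(z)}$ in $h_{x,y,z}$. As $h_{x,y,z}$ is bar-invariant,
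\begin{equation}\label{eq:gamma}
\sq^{\ba(z)}h_{x,y,z}\in\gamma_{x,y,z^{-1}}+\sq\ZZ[\sq].
\end{equation}
By \LP{4} the function $\ba$ is constant on left cells, and by \LP{6} we have $d=d^{-1}$ for $d\in\cD$.

The asymptotic algebra $\cJ$ has $\ZZ$-basis $(\st_w\mid w\in W)$ and product $\st_x\st_y=\sum_z\gamma_{x,y,z^{-1}}\st_z$. Its identity is $1_{\cJ}=\sum_{d\in\cD}n_d\st_d$, where $n_d=\gamma_{d,d,d}=\pm1$ \cite[\S18.3]{Lus03}. We put $\st_w^*=\st_{w^{-1}}$. Lusztig's homomorphism \cite[Theorem~18.9]{Lus03}, normalised as in~\cite{RW,DP}, is the linear map $\psi:\tilde H\to\QQ(\sq)\otimes_{\ZZ}\cJ$ with
\begin{equation}\label{eq:psi}
\psi(C_x)=\sum_{d\in\cD}\ \sum_{z\,:\,\ba(z)=\ba(d)}n_dh_{x,d,z}\st_z.
\end{equation}
In particular $\psi(H)\subseteq\sR\otimes_{\ZZ}\cJ$.

\subsection{The Mathas--Lusztig Theorem and parabolic lifts}

From now on $I$ is a fixed spherical subset. For a two-sided cell $\Delta$ of $W_I$, let $\tilde H_I^{\leq\Delta}$ and $\tilde H_I^{<\Delta}$ be the two-sided ideals of $\tilde H_I$ spanned by the $C_z$ with $z$ weakly, respectively strictly, below $\Delta$ in the two-sided preorder of $W_I$. The next result is due to Mathas~\cite{Mat} for equal parameters and to Lusztig \cite[Theorem~2.3]{Lus15} in general. We use the normalisation of \cite[Theorem~4.2]{Bon}.

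\begin{thm}[Mathas--Lusztig]\label{thm:ML}
There are a unique involution $\rho_I$ of $W_I$, preserving each two-sided cell, and a unique map $\eta_I:W_I\to\{-1,1\}$, such that for each two-sided cell $\Delta$ of $W_I$ and each $x\in\Delta$,
$$
T_{\sw_I}C_x\equiv\sq^{m_\Delta}\eta_I(x)C_{\rho_I(x)}\pmod{\tilde H_I^{<\Delta}}.
$$
Here $m_\Delta=\ba(x)-\ba(\sw_Ix)$ depends only on $\Delta$. Moreover $\eta_I(\rho_I(x))=\eta_I(x)=\eta_I(x^{-1})$.
\end{thm}

\begin{remark}
As in~\cite{DP}, no separate hypothesis on $W_I$ is needed. By \cite[Remark~4.3]{Bon} the theorem requires \LP{1}, \LP{4}, \LP{8} and \LP{9} for $W_I$. These are inherited from $W$, because the two $\ba$-functions agree by \LP{12}, and each left cell of $W$ meets $W_I$ in at most one left cell of $W_I$. Indeed, if $d\in\cD$ lies in the left cell of $x\in W_I$, then $h_{x^{-1},x,d}$ and $h_{x,d,x}$ are nonzero by \LP{13} and \LP{7}, so $d$ lies in $W_I$ and is left equivalent to $x$ there.
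\end{remark}

Put $\lambda_I(x)=\rho_I(x^{-1})^{-1}$. Every $w\in W$ factors uniquely as $w=xy=y'x'$, with $x,x'\in W_I$, with $y$ of minimal length in $W_Iw$, and with $y'$ of minimal length in $wW_I$. Bonnaf\'e's involutions and signs are
$$
\rho_I^R(w)=\rho_I(x)y,\qquad\eta_{I,R}(w)=\eta_I(x),\qquad
\lambda_I^L(w)=y'\lambda_I(x'),\qquad\eta_{I,L}(w)=\eta_I(x').
$$
It is immediate from these definitions that $\rho_I^R$ is an involution and that
\begin{equation}\label{eq:op}
\lambda_I^L(w)=\rho_I^R(w^{-1})^{-1}\quad\text{and}\quad\eta_{I,L}(w)=\eta_{I,R}(w^{-1}).
\end{equation}

\section{Proof of the main theorem}

We construct $\tw$ in Section~\ref{sec:construction}, compute its action modulo $\sq$ in Section~\ref{sec:KLaction}, and pass to $\cJ$ in Section~\ref{sec:main}.

\subsection{The element $\tw$ and the lattice $\Lambda$}\label{sec:construction}

Let $N$ be the set of the integers $m_\Delta$, let $M_I=\{|m-n|\mid m,n\in N,\ m\neq n\}$, and let
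$$
\sR_I=\ZZ[\sq,(1+\sq^2+\cdots+\sq^{2k-2})^{-1}\mid k\in M_I].
$$
This is the ring of \cite[Corollary~3.9]{DP}. Its elements have no real poles, and evaluation at $\sq=0$ maps it onto $\ZZ$ with kernel $\sq\sR_I$. Put
$$
\Lambda=\bigoplus_{w\in W}\sR_IC_w=\bigoplus_{w\in W}\sR_I\oT_w,
$$
the two sums being equal by~\eqref{eq:triangular}. Note that $\Lambda^*=\Lambda$.

\begin{defn}\label{defn:w}
Let $\tw=f(T_{\sw_I})\in\tilde H_I$, where
$$
f(X)=\sum_{m\in N}\sq^{-m}X\prod_{n\in N\setminus\{m\}}\frac{X^2-\sq^{2n}}{\sq^{2m}-\sq^{2n}}.
$$
\end{defn}

The polynomial $f$ is odd, its coefficients lie in $\sR_I[(\sq^3-\sq)^{-1}]$, and $f(X)\equiv\sq^{-m}X$ modulo $X^2-\sq^{2m}$ for each $m\in N$. Proposition~\ref{prop:unique} will identify $\tw$ with the element of the same name in~\cite{RW,DP}.

\begin{lemma}\label{lem:basic}
We have $\tw^*=\tw$ and $\tw^2=1$. If $x$ lies in the two-sided cell $\Delta$ of $W_I$ then
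\begin{equation}\label{eq:cell}
\tw C_x\equiv\eta_I(x)C_{\rho_I(x)}\pmod{\tilde H_I^{<\Delta}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $T_{\sw_I}^*=T_{\sw_I}$ we have $\tw^*=\tw$. By Theorem~\ref{thm:ML}, $T_{\sw_I}^2$ acts on $\tilde H_I^{\leq\Delta}/\tilde H_I^{<\Delta}$ as the scalar $\sq^{2m_\Delta}$. So $\tw$ acts there as $\sq^{-m_\Delta}T_{\sw_I}$, which is~\eqref{eq:cell}. In particular $\tw^2-1$ kills each of these subquotients, and is therefore nilpotent. It is zero by Lemma~\ref{lem:form}.
\end{proof}

\begin{lemma}\label{lem:lattice}
For each $w\in W$, the coordinates $a_z$ of $\tw\oT_w=\sum_za_z\oT_z$ lie in $\sR_I$ and satisfy $\sum_za_z^2=1$. Consequently $\tw\Lambda\subseteq\Lambda$ and $\Lambda\tw\subseteq\Lambda$.
\end{lemma}

\begin{proof}
We have $\sum_za_z^2=\langle\tw\oT_w,\tw\oT_w\rangle=\langle\oT_w,\tw^2\oT_w\rangle=1$. Hence each $a_z$ is bounded on the real line, and so has no real pole. By Definition~\ref{defn:w} we can write $Da_z=p/(\sq^3-\sq)^j$, with $p\in\ZZ[\sq]$ and $D$ a product of the polynomials inverted in $\sR_I$. As $Da_z$ has no pole at $0$ or $\pm1$, the monic polynomial $(\sq^3-\sq)^j$ divides $p$. Thus $Da_z\in\ZZ[\sq]$ and $a_z\in\sR_I$. This gives $\tw\Lambda\subseteq\Lambda$, and applying $*$ gives $\Lambda\tw\subseteq\Lambda$.
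\end{proof}

\begin{prop}\label{prop:unique}
The element $\tw$ is the only $u\in\tilde H_I$ such that $u^2=1$, $uh=\omega_I(h)u$ for all $h\in\tilde H_I$, and $u$ specialises to $\sw_I$ at $\sq=1$.
\end{prop}

\begin{proof}
We have seen that $\tw^2=1$, and the second property follows from~\eqref{eq:omega} because $f$ is odd. Since $\tw=\tw\cdot1\in\Lambda$, we can specialise $\tw-T_{\sw_I}$ at $\sq=1$. By~\eqref{eq:cell} and Theorem~\ref{thm:ML} the result kills every cell subquotient of $\QQ[W_I]$, so it is nilpotent. It is also fixed by $*$, so it is zero by Lemma~\ref{lem:form}.

Any $u$ with the three properties commutes with $T_{\sw_I}$, and hence with $\tw$. Therefore $(u-\tw)(u+\tw)=0$. Multiplication by $u+\tw$ on $\tilde H_I$ is invertible, since it specialises to multiplication by $2\sw_I$. Thus $u=\tw$.
\end{proof}

\subsection{The action of $\tw$ modulo $\sq$}\label{sec:KLaction}

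Define an additive map
$$
\pi:\Lambda\to\cJ,\qquad\pi\Big(\sum_wb_wC_w\Big)=\sum_wb_w(0)\st_w.
$$
Its kernel is $\sq\Lambda$, and $\pi(h^*)=\pi(h)^*$. By~\eqref{eq:triangular} we have $\oT_w-C_w\in\sq\Lambda$, and so by Lemma~\ref{lem:lattice}
\begin{equation}\label{eq:swap}
\pi(\oT_w)=\st_w\quad\text{and}\quad\pi(\tw\oT_w)=\pi(\tw C_w).
\end{equation}

\begin{thm}\label{thm:reduction}
For all $w\in W$,
$$
\pi(\tw C_w)=\eta_{I,R}(w)\st_{\rho_I^R(w)}\quad\text{and}\quad
\pi(C_w\tw)=\eta_{I,L}(w)\st_{\lambda_I^L(w)}.
$$
Moreover $\ba(\rho_I^R(w))=\ba(w)$.
\end{thm}

\begin{proof}
Write $w=xy$ with $x\in W_I$ and $y$ minimal in $W_Iw$, and let $\tw\oT_x=\sum_{z\in W_I}a_z\oT_z$. By~\eqref{eq:swap} we have $\pi(\tw C_x)=\sum_za_z(0)\st_z$, so~\eqref{eq:cell} gives $a_{\rho_I(x)}(0)=\eta_I(x)=\pm1$. Since $\sum_za_z(0)^2=1$, all other $a_z(0)$ are zero. Now $\oT_z\oT_y=\oT_{zy}$ for every $z\in W_I$, and hence
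$$
\pi(\tw C_w)=\pi(\tw\oT_x\oT_y)=\pi\Big(\sum_{z\in W_I}a_z\oT_{zy}\Big)=\eta_I(x)\st_{\rho_I(x)y}.
$$
This is the first formula. The second follows from $C_w\tw=(\tw C_{w^{-1}})^*$ and~\eqref{eq:op}.

In particular $C_{\rho_I^R(w)}$ occurs in $\tw C_w$, so $\rho_I^R(w)\leq_Lw$. As $\rho_I^R$ is an involution, the reverse relation also holds. So $w$ and $\rho_I^R(w)$ lie in the same left cell, and \LP{4} gives the last claim.
\end{proof}

\begin{example}
Let $I=\{s\}$ and $v=\sq^{\varphi(s)}$. Then $\tw=-1+\frac{2v}{1+v^2}C_s$. Whenever $\ell(sy)>\ell(y)$, it acts on the span of $\oT_y$ and $\oT_{sy}$ by the orthogonal matrix
$$
\frac1{1+v^2}\begin{pmatrix}v^2-1&2v\\2v&1-v^2\end{pmatrix}.
$$
This matrix is independent of $y$. It is the matrix of $s$ at $\sq=1$, and it is $\operatorname{diag}(-1,1)$ at $\sq=0$.
\end{example}

\subsection{Passing to the asymptotic algebra}\label{sec:main}

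The lattice $\Lambda$ is not closed under multiplication, but the following holds.

\begin{lemma}\label{lem:product}
If $g,h,g',h'\in\Lambda$ and $gh=g'h'$, then $\pi(g)\pi(h)=\pi(g')\pi(h')$.
\end{lemma}

\begin{proof}
Write $g=\sum_xa_xC_x$ and $h=\sum_yb_yC_y$. The coefficient of $C_z$ in $gh$ is $c_z=\sum_{x,y}a_xb_yh_{x,y,z}$. By~\eqref{eq:gamma}, the value of $\sq^{\ba(z)}c_z$ at $\sq=0$ is $\sum_{x,y}a_x(0)b_y(0)\gamma_{x,y,z^{-1}}$, which is the coefficient of $\st_z$ in $\pi(g)\pi(h)$. So $gh$ determines $\pi(g)\pi(h)$.
\end{proof}

\begin{thm}[{Dos Santos--Parkinson \cite[Theorem~3.13]{DP}}]\label{thm:main}
Suppose that $(W,S,\varphi)$ satisfies Assumptions~\ref{ass}, and let $I\subseteq S$ be spherical.
\begin{enumerate}
\item The element $\psi(\tw)$ lies in $\sR_I\otimes_{\ZZ}\cJ$, and so has a value at every real $\sq$. Its values at $\sq=0$ and $\sq=1$ lie in $\cJ$.
\item Its value $\psi_0(\tw)$ at $\sq=0$ has the following properties.
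\begin{enumerate}
\item $\psi_0(\tw)\st_w=\eta_{I,R}(w)\st_{\rho_I^R(w)}$ and $\st_w\psi_0(\tw)=\eta_{I,L}(w)\st_{\lambda_I^L(w)}$ for all $w\in W$.
\item $\psi_0(\tw)=\sum_{d\in\cD}n_d\eta_{I,R}(d)\st_{\rho_I^R(d)}=\sum_{d\in\cD}n_d\eta_{I,L}(d)\st_{\lambda_I^L(d)}$.
\item $\psi_0(\tw)^*=\psi_0(\tw)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Write $\tw C_d=\sum_zb_{z,d}C_z$, so that $b_{z,d}\in\sR_I$ by Lemma~\ref{lem:lattice}. By~\eqref{eq:psi} and linearity,
\begin{equation}\label{eq:psiw}
\psi(\tw)=\sum_{d\in\cD}\ \sum_{z\,:\,\ba(z)=\ba(d)}n_db_{z,d}\st_z\in\sR_I\otimes_{\ZZ}\cJ.
\end{equation}
Thus $\psi_0(\tw)\in\cJ$. The coordinates of $\tw-T_{\sw_I}$ vanish at $\sq=1$ by Proposition~\ref{prop:unique}, so there $\psi(\tw)$ has the same value as $\psi(T_{\sw_I})\in\sR\otimes_{\ZZ}\cJ$. This proves (1).

Let $E=\sum_{d\in\cD}n_dC_d\in\Lambda$, so that $\pi(E)=1_{\cJ}$ and $E^*=E$. By Theorem~\ref{thm:reduction}, $b_{z,d}(0)=0$ unless $z=\rho_I^R(d)$, and this $z$ satisfies $\ba(z)=\ba(d)$. So the condition on $z$ in~\eqref{eq:psiw} can be dropped at $\sq=0$, and we obtain
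$$
\psi_0(\tw)=\pi(\tw E).
$$
For $h\in\Lambda$, apply Lemma~\ref{lem:product} to the identities $(E\tw)h=E(\tw h)$ and $h(\tw E)=(h\tw)E$. This gives
\begin{equation}\label{eq:both}
\pi(E\tw)\pi(h)=\pi(\tw h)\quad\text{and}\quad\pi(h)\pi(\tw E)=\pi(h\tw).
\end{equation}
Taking $h=E$ shows that
$$
\pi(E\tw)=\pi(\tw E)=\psi_0(\tw).
$$
By Theorem~\ref{thm:reduction} this is (b). It also gives (c), because $(\tw E)^*=E\tw$. Finally (a) is~\eqref{eq:both} with $h=C_w$, again by Theorem~\ref{thm:reduction}.
\end{proof}

For equal parameters we have $n_d=1$ and $\eta_I(x)=(-1)^{\ba(\sw_Ix)}$ \cite[\S2.6]{Lus15}, and Theorem~\ref{thm:main} contains \cite[Conjecture~4.2]{RW}.

If $\cD$ is infinite then $1_{\cJ}$ and $\psi$ are not available. However, they were not used in Theorem~\ref{thm:reduction} or Lemma~\ref{lem:product}, and so the following form of (2)(a) survives.

\begin{cor}
Assume \LP{1}--\LP{15}, with $\cD$ possibly infinite. Then for all $x,y\in W$,
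$$
\eta_{I,L}(x)\,\st_{\lambda_I^L(x)}\st_y=\eta_{I,R}(y)\,\st_x\st_{\rho_I^R(y)}.
$$
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:product} to $(C_x\tw)C_y=C_x(\tw C_y)$, and use Theorem~\ref{thm:reduction}.
\end{proof}

\end{document}
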